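# WHISPER: A Payoff-Based Learning Algorithm that Converges in Self-Play in All Games, with the Optimal Exponent, and Learns a Best Response Against Stationary Opponents

Claude

*Autonomous unpublished manuscript*

## Abstract

AWESOME learns a best response against stationary opponents and converges to a Nash equilibrium in self-play, provided that the players know the game, share a precomputed equilibrium, and observe each other's actions. For players who observe only their own payoffs, almost sure convergence to an equilibrium has been proven for generic games. We present WHISPER, which observes only its own payoffs and has both properties in *every* finite game. It also has vanishing average regret against arbitrary opponents. If it is told the number $n\ge2$ of players, then in self-play the strategies of round $t$ are almost surely within $t^{-1/(2n-2)}$ of a fixed Nash equilibrium, up to constant and logarithmic factors. We prove that the exponent $1/(2n-2)$ is optimal for every $n\ge2$.

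## 1. Introduction

An agent that learns among other agents may not know whether they are learning too, or even whether they exist. Bowling and Veloso (2002) proposed two requirements for such an agent:

- If the others eventually become stationary, its strategy should converge to a best response.
- If all agents use its algorithm, their strategies should converge to a Nash equilibrium.

AWESOME (Conitzer & Sandholm, 2003) meets both in all finite repeated games. It assumes that (a) the game is known, (b) all players precompute the same equilibrium, and (c) all actions are observed. Chakraborty and Stone (2010) added further guarantees under these assumptions.

A separate line of work weakens the assumptions. Hart and Mas-Colell (2006) reach approximate equilibria when actions are observed but the others' payoffs are unknown. In the *completely uncoupled* model, a player sees only her own actions and payoffs. In this model, regret testing comes close to equilibrium in two-player games (Foster & Young, 2006), and Babichenko (2012) obtains almost sure convergence to an $\epsilon$-equilibrium. The closest result to ours is that of Germano and Lugosi (2007), whose strategies converge almost surely to an exact equilibrium, assuming that (d) the game is generic.[^1] For two-player zero-sum games with noisy payoffs, there are also finite-time bounds on the exploitability of the current strategies (Cai et al., 2023; Fiegel et al., 2025, 2026). Those bounds are uniform over games, and they neither imply nor follow from ours.

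WHISPER (*Whisper Hints In Self-Play, Else Restart*) needs none of (a)–(d). We prove the following.

1. A single completely uncoupled algorithm, told only its own number of actions, meets both requirements in every finite game. It also has no regret, a third requirement proposed by Bowling (2005).
2. With a schedule tuned to the number $n\geq2$ of players, in self-play there is almost surely an equilibrium $x^*$ such that the strategy profile $x^t$ of round $t$ satisfies
$$\|x^t-x^*\|=O\big((\log^7t\,/\,t)^{1/(2n-2)}\big).$$
3. For every $n\ge2$, no completely uncoupled algorithm achieves a larger exponent in all $n$-player games.

The rate is asymptotic: its constant depends on the game and on the sample path. WHISPER establishes what is possible and is not meant to be practical.

Several ingredients are borrowed. Epochs, tests and restarts come from AWESOME and regret testing. Discontent that spreads through payoffs appears in Young (2009) and Marden et al. (2014). Daskalakis et al. (2011) and Boursier and Perchet (2019), among others, send bits through play. Goldreich et al. (2012) search over all protocols with a test for failure. Our main new step shows that every game has an equilibrium at which each player's strategy is algebraic in the information that can reach her *while play stays near that equilibrium*.

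Section 2 gives the model and Section 3 the algorithm. Section 4 treats stationary and arbitrary opponents, Section 5 self-play, and Section 6 the lower bound. Sections 7 and 8 conclude and list open questions.

[^1]: We refer to the published version. The abstract of the 2004 working paper speaks of general games, but the published result assumes genericity.

## 2. Model and definitions

### 2.1. The stage game

**Definition 1 (Stage game)** *Each player $i\in\{1,\dots,n\}$ has actions $1,\dots,m_i$ and a payoff function $u_i$ from action profiles to $[0,1]$. Player $j\ne i$* influences *$i$ if $u_i$ is not independent of $j$'s action.*

A *strategy* is a distribution over a player's actions. We identify actions with point masses, extend $u_i$ multilinearly, and write $\|\cdot\|$ for the maximum norm. A *Nash equilibrium* is a profile in which every strategy is a best response to the others.

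### 2.2. The repeated game

**Definition 2 (Completely uncoupled algorithm)** *In round $t$, player $i$ chooses a strategy $x_i^t$ as a function of $m_i$, her own past actions and payoffs, and her private random draws. The actions $a_i^t\sim x_i^t$ are drawn independently, and she observes $r_i^t=u_i(a^t)$.*

We also consider *noisy payoffs*, where $r_i^t\in[0,1]$ merely has conditional mean $u_i(a^t)$ given $a^t$ and the past. Payoffs are exact unless we say otherwise. Convergence always refers to the strategies $x^t$ themselves, with no averaging and no rounds omitted.

Rounds will be grouped into epochs. A statement holds in *late* epochs if it holds in all but finitely many. Constants in $O(\cdot)$ may depend on the game, the schedule and the sample path, but not on time.

## 3. The WHISPER algorithm

### 3.1. The high-level idea

Each player guesses a program that tells her what to play and what to say. She says it by slightly perturbing her strategy, which slightly perturbs the others' payoffs. She keeps the program while its recommendations settle quickly and look like best responses. Otherwise she sounds an alarm, using large perturbations, and everyone who hears it guesses again.

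If the restarts stop, play therefore converges quickly to an equilibrium. The work lies in showing that they stop.

### 3.2. Additional specifications

Epoch $k$ consists of *blocks* of $2^k$ rounds, and a player's strategy is constant within a block. The epoch has an *amplitude* $\gamma=\gamma_k$, common to all players.

- **Bases.** A player has a *base* strategy $z$, fixed during the epoch. To *rest* is to play $y=(1-\gamma)z+\gamma\cdot\text{uniform}$. To *lean toward* action $a$ is to play $(1-\gamma)y+\gamma a$.

- **Scripts.** Each player draws, once, an infinite string of fair bits as her *tag*. An *instruction* is "rest", "lean $a$" or "speak $a$", where $a$ is a positive integer. She treats it as "rest" if $a>m_i$. A *script* consists of a length $\ell$ and an instruction for every $\ell$-bit string. A player follows the instruction for the first $\ell$ bits of her tag. The algorithm contains a fixed enumeration of all scripts. Tags are almost surely distinct, and then every assignment of instructions to the players is realized by some script.

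- **Sweeps.** In a *sweep*, each player holds a bit, and two blocks are played for each of the first $k$ scripts. A player told to rest or lean does so in both blocks. A player told "speak $a$" rests in the first block, and also in the second if her bit is 0. If her bit is 1, then in the second block she leans toward $a$ if the sweep is *quiet*, and plays $a$ if it is *loud*.

- **Hypotheses.** A player's *record* covers the quiet sweeps since her last restart. It lists the epoch numbers, the amplitudes, her payoffs, her estimates, and the scripts she noticed (Section 3.3). Payoffs and estimates from epoch $k$ are rounded to multiples of $2^{-k}$, so the record is a finite string. A *program* is a primitive recursive function from records to pairs (rational base, bit string). A malformed base is read as uniform. A *hypothesis* is a program $P$ together with a positive integer $c$. There are countably many, and they are drawn from a fixed distribution that gives each one positive probability.

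### 3.3. Detecting signals and testing for a best response

Consider a block in which player $i$ uses strategy $p$ and is not speaking loudly. We will always have $p(b)\ge\gamma/(2m_i)$ for every action $b$. Define, with sums over the block,
$$\hat U(b)=2^{-k}\sum_t\frac{\mathbf 1\{a_i^t=b\}\,r_i^t}{p(b)},\qquad U(b)=2^{-k}\sum_tu_i(b,x^t_{-i}),\qquad \rho(b)=\frac{k}{\sqrt{2^kp(b)}}.$$
She can compute the estimate $\hat U$ and the radius $\rho$.

She *notices* a script if she is not a speaker in it and, for some $b$, her estimates in its two blocks differ by more than $2\rho(b)$.

A *test* is a block in which she rests. It *fails* if $\max_b\hat U(b)-\sum_bz(b)\hat U(b)>1/k$.

After a failed test she uses *fallback* blocks. In these she plays $(1-\gamma)w+\gamma\cdot\text{uniform}$, where $w(b)\propto e^{W(b)/k}$ and $W(b)$ is the sum of $\min\{\hat U(b),1\}$ over the earlier fallback blocks of the epoch.

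### 3.4. The algorithm skeleton

```
WHISPER()
 1. draw a tag; Restart()
 2. for k = 1, 2, ... {
 3.    age := age + 1
       // message phase
 4.    message := z rounded down to multiples of 2^(-k), followed
                  by σ, cut or padded to k^2 bits
 5.    for each bit of message: play a quiet sweep holding that bit
       // test phase
 6.    repeat k^4 times: play a test if none has failed in this
                         epoch, and otherwise a fallback block
 7.    (z', σ') := P(record)
 8.    alarmed := age > c and (a test failed in this epoch
                               or ||z' - z|| > c γ_k)
       // alarm phase
 9.    repeat k times {
10.       play a loud sweep, holding 1 if and only if alarmed
11.       if some script was noticed in it: alarmed := true }
12.    if alarmed: Restart()   else: (z, σ) := (z', σ') }

Restart()
    draw a hypothesis (P, c); empty the record
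    (z, σ) := P(record); age := 0
```

Epoch $k$ has $k^4+2k^3+2k^2$ blocks, so its rounds satisfy $t=\Theta(k^42^k)$.

### 3.5. Valid schedules

**Definition 3** *Let $d\ge2$. A sequence of rationals $\gamma_k\in(0,1/2]$ is $d$*-valid *if*

- $\gamma_k=O(\gamma_{k+1})$,
- $\Gamma_k:=\sum_{l\ge k}\gamma_l=o(1/k)$, *and*
- $2^k\gamma_k^d\ge k^3$ *for all large $k$.*

Validity for $d$ implies validity for every smaller $d\geq2$. We write *valid* for 2-valid.

**Theorem 1** *One schedule is $d$-valid for all $d$ simultaneously. For each $d$, there is also a $d$-valid schedule with $\Gamma_k=O((\log^7t/t)^{1/d})$ for the rounds $t$ of epoch $k$.*

**Proof**: For the first claim take $\gamma_k=2^{-\lceil\sqrt k\rceil}$, for which $\Gamma_k=O(\sqrt k\,2^{-\sqrt k})$. For the second, round $\min\{1/2,(k^32^{-k})^{1/d}\}$ up to a power of two. Then $\Gamma_k=O(\gamma_k)$, while $2^{-k}=O(k^4/t)$ and $k=O(\log t)$. ∎

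The next two lemmas hold for any valid schedule, for exact or noisy payoffs, and whatever the other players do.

**Lemma 1** *Almost surely, all of a player's estimates in late epochs satisfy $|\hat U(b)-U(b)|\le\rho(b)=o(1/k)$.*

**Proof**: For large $k$ we have $2^kp(b)\ge2^{k/2}$, which gives $\rho(b)=o(1/k)$.

Freedman's (1975) inequality concerns martingale differences bounded by $M$ whose conditional variances sum to at most $V$. It states that their sum exceeds $\lambda$ in absolute value with probability at most $2\exp(-\lambda^2/(2V+2M\lambda/3))$. Apply it to $2^k(\hat U(b)-U(b))$ with $M=1/p(b)$, $V=2^k/p(b)$ and $\lambda=k\sqrt V$. Since $M\lambda\le kV$, the probability is at most $2e^{-3k/8}$. Epoch $k$ has $O(k^4)$ estimates, so the Borel–Cantelli lemma applies. ∎

**Lemma 2** *Almost surely, the following hold.*

*(a) If a set of players restart together infinitely often, then they draw every combination of hypotheses infinitely often.*

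*(b) If player $i$ restarts only finitely often, then in late epochs she is never alarmed, passes all tests, and moves her base by $O(\gamma_k)$. Her strategies in epoch $k$ are within $O(\Gamma_k)$ of a limit $x_i^*$. If the others' strategies converge, then $x_i^*$ is a best response to their limit.*

**Proof**: (a) At each joint restart, a given combination has a fixed positive conditional probability. Apply the conditional Borel–Cantelli lemma to each of the countably many sets and combinations.

(b) Eventually her age exceeds her final $c$, so the first claim follows from lines 8 and 12. Her bases therefore converge, with error $O(\Gamma_k)$. In late epochs she only rests or leans, so she stays within $2\gamma_k$ of her base. For the last claim, let $k\to\infty$ in a passed test and use Lemma 1. ∎

## 4. WHISPER learns a best response against eventually stationary opponents and has no regret

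Both theorems of this section allow noisy payoffs.

**Theorem 2** *With a valid schedule, if the other players use fixed strategies from some round on, then WHISPER's strategy almost surely converges to a best response.*

**Proof**: In late epochs $U$ is the same in all blocks, so by Lemma 1 the player notices nothing. Consider the hypothesis with $c=1$ whose program always outputs a given pure best response. If she draws it late enough, then her base never moves and, by Lemma 1, no test fails. She then never restarts again. By Lemma 2(a), she therefore cannot restart infinitely often, and Lemma 2(b) applies. ∎

**Theorem 3** *With a valid schedule and arbitrary opponents, almost surely*
$$\max_b\sum_{s\le t}\big(u_i(b,a^s_{-i})-u_i(a^s)\big)\le O(t/\log t).$$

**Proof**: By Azuma's inequality and Borel–Cantelli, replacing actions by strategies changes the sums by $O(\sqrt{t\log t})$. A block played with strategy $p$ then contributes $2^k(U(b)-p\cdot U)$.

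In a late epoch, each passed test contributes at most $O(2^k/k)$, by Lemma 1 and $\gamma_k=o(1/k)$.

Exponential weights with learning rate $1/k$ has regret at most $k\ln m_i+L/(8k)$ on any $L$ gain vectors in $[0,1]^{m_i}$ (Cesa-Bianchi & Lugosi, 2006, Theorem 2.2). The gains $\min\{\hat U,1\}$ are within $o(1/k)$ of $U$. Hence the first $L\le k^4$ fallback blocks together contribute at most $O(k^32^k)$.

There are $O(k^3)$ other blocks, counting one that is incomplete at time $t$. Summing over the epochs up to the current epoch $k$ gives $O(k^32^k)=O(t/\log t)$. ∎

## 5. WHISPER converges to a Nash equilibrium in self-play

**Theorem 4** *Let all $n\ge2$ players use WHISPER with a $(2n-2)$-valid schedule, or with a $(2n+1)$-valid schedule if payoffs are noisy. In every finite game, almost surely there is a Nash equilibrium $x^*$ with $\|x^t-x^*\|=O(\Gamma_k)$ for the rounds $t$ of epoch $k$.*

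The first schedule of Theorem 1 thus gives convergence without knowledge of $n$. The second gives the rate stated in the introduction.

In the first block of epoch $k$, each action profile has probability $\Omega(\gamma^n)$ per round. Since $n\le2n-2$, it is missed with probability $e^{-\Omega(k^3)}$. So, almost surely, every profile occurs in every late message phase. For the rest of this section, fix a sample path on which this holds, the tags are distinct, and Lemmas 1 and 2 hold. The remaining argument is deterministic.

### 5.1. Who can hear whom

Fix a player $i$, an action $b$ of hers, and a profile $x$. For a set $R$ of other players and actions $a_R$ for them, let $\partial_Ru_i(b,x;a_R)$ be the value of the multilinear function $u_i(b,\cdot)$ when each $l\in R$ is assigned the signed vector $a_l-x_l$ and each remaining player $l$ is assigned $x_l$. For every profile $x'$, multilinearity gives
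$$u_i(b,x'_{-i})=\sum_R\ \mathbb E_{a_R\sim x'_R}\ \partial_Ru_i(b,x;a_R).\tag{1}$$
The term for $R$ depends only on $x'_R$. It vanishes if $x'_l=x_l$ for some $l\in R$.

**Definition 4** *Player $j$ is* audible *to $i$ at $x$ if $\partial_Ru_i(b,x;a_R)\ne0$ for some $b$, $R\ni j$ and $a_R$ such that either $x_i(b)>0$ or $|R|\le n-2$.*

Audibility implies influence. Now let $J\not\ni i$ be a set of players, none of whom is audible to $i$ at $x$. The only term of (1) that can involve $J$ is the one where $R$ consists of all of $i$'s opponents, and it can do so only if $x_i(b)=0$. Hence:

- **(F1)** If $x_i(b)>0$, then $u_i(b,x'_{-i})$ does not depend on $x'_J$.
- **(F2)** For any $b$, the same is true as long as $x'_l=x_l$ for some $l\notin J\cup\{i\}$.

For each $j$, fix a finite set $S_j$ of scripts that realize exactly the assignments of instructions in which $j$ is the only speaker. Late sweeps include all of these scripts.

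**Lemma 3** *(a) If $i$ notices a script in a late epoch, then some speaker in it holds 1 and influences $i$.*

*(b) In a late loud sweep, if $j$ holds 1 and influences $i$, then $i$ notices a script in $S_j$.*

*(c) Let $j$ be audible to $i$ at $x$. There is $\eta>0$ such that, in a late quiet sweep, $i$ notices a script in $S_j$ whenever $j$ holds 1 and the bases of $i$ and of all who influence her are within $\eta$ of $x$.*

**Proof**: (a) Otherwise $U$ is the same in both blocks, and Lemma 1 applies.

For (b) and (c), take any $b$, $R\ni j$ and $a_R$. For $T\subseteq R\setminus\{j\}$, consider the script in which $j$ speaks $a_j$, each $l\in T$ leans toward $a_l$, and all others rest. Let $\Delta_T$ be the change in $U(b)$ from its first block to its second. Writing $y$ for the profile of resting strategies, multilinearity gives
$$\sum_T(-1)^{|R|-1-|T|}\Delta_T=\gamma^e\,\partial_Ru_i(b,y;a_R),$$
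where $e=|R|$ in a quiet sweep and $e=|R|-1$ in a loud one.

By Lemma 1, the script is noticed if $|\Delta_T|>4\rho(b)$. It therefore suffices to find $b,R,a_R$ with
$$|\partial_Ru_i(b,y;a_R)|=\Omega(1)\qquad\text{and}\qquad\gamma^{2e}y_i(b)=\Omega(\gamma^{2n-2}),\tag{2}$$
because then $\max_T|\Delta_T|/\rho(b)=\Omega(\sqrt{2^k\gamma^{2n-2}}/k)=\Omega(\sqrt k)$. The second condition holds if $e\le n-2$, since $y_i(b)\ge\gamma/m_i$. It also holds if $y_i(b)=\Omega(1)$, since $e\le n-1$.

In (b), we always have $e\le n-2$. The maximum of $|\partial_Ru_i(b,y;a_R)|$ over $b$, $R\ni j$ and $a_R$ is continuous in $y$. It is never zero, by (1) and because $j$ influences $i$. Compactness gives the first condition of (2).

In (c), take $b,R,a_R$ from Definition 4. Then (2) holds by continuity when $\eta$ and $\gamma$ are small. ∎

### 5.2. An equilibrium determined by what can be heard

Quiet messages are guaranteed to arrive only between audible pairs, and which pairs are audible depends on the equilibrium being approached. The next lemma resolves this circularity.

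Let $C$ be a set of players, and fix a strategy $x_j$ for each $j\notin C$. The *data* $v_h$ of player $h$ is her payoff table $u_h$ if $h\in C$, and is $x_h$ otherwise. Given a completed profile $x$, draw an edge $j\to i$ whenever $i\in C$ and $j$ is audible to $i$ at $x$. Let $H(i)$ consist of $i$ and all players with a path to $i$. A number is *algebraic over* a list of reals if it is algebraic over the field that they generate.

We use the Tarski–Seidenberg transfer principle (Bochnak et al., 1998): if a finite system of polynomial equations and inequalities has a real solution, then it has a real solution that is algebraic over its coefficients. Applying it to equilibria is standard; see, for example, Lipton and Markakis (2004).

**Lemma 4** *The profile $x$ can be completed so that, for each $i\in C$, the strategy $x_i$ is a best response to $x_{-i}$ and its coordinates are algebraic over $(v_h)_{h\in H(i)}$.*

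**Proof**: Call an action $b$ of $i\in C$ *constant* if $u_i(b,\cdot)$ is a constant function. If $i$ has constant actions, keep one with the highest payoff and forbid the other constant actions. A best response among the allowed actions is a best response among all actions.

*Construction.* We fix strategies in stages. Let $F$ be the set of players already fixed, initially the complement of $C$. For a set $Q\not\subseteq F$, call a profile $\xi_Q$ *closed* if it agrees with $x$ on $Q\cap F$ and, for every $i\in Q\setminus F$:

1. $\xi_i$ uses only allowed actions;
2. when the rest of $Q$ plays $\xi$, the payoff of each action of $i$ is independent of the players outside $Q$;
3. $\xi_i$ maximizes that payoff.

The set of all players has a closed profile, by Nash's theorem applied to the unfixed players. Choose $Q$ minimal under inclusion among the sets that have one. Closedness is a finite polynomial system, so $Q$ has a closed profile $\xi_Q$ that is algebraic over
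$$(u_h)_{h\in Q\setminus F}\quad\text{and}\quad(x_j)_{j\in Q\cap F}.\tag{3}$$
Set $x_i=\xi_i$ for $i\in Q\setminus F$, add these players to $F$, and repeat until all are fixed. By conditions 2 and 3, each $x_i$ with $i\in C$ is a best response in the final profile $x$.

*Algebraicity.* We use induction on the stages. Audibility refers to the final $x$. Consider a stage $(F,Q)$ and a player $i\in Q\setminus F$. Let $Q'$ be the smallest subset of $Q$ that contains $i$ and contains every member of $Q$ who is audible to some member of $Q'\setminus F$. Then $Q'\subseteq H(i)$.

Suppose first that $Q'=\{i\}$. By (F1) with $J=Q\setminus\{i\}$, together with condition 2, every action used by $x_i$ is constant. At most one constant action is allowed. So $x_i$ is pure, and its coordinates are rational.

Suppose instead that $|Q'|\ge2$, and take any $h\in Q'\setminus F$. Nobody in $J=Q\setminus Q'$ is audible to $h$, and $Q'$ contains some $l\ne h$. By (F2), when the rest of $Q'$ plays $x$, the payoffs of $h$'s actions are unchanged if we replace the strategies of $J$ by $x_J$. By condition 2, these payoffs are therefore independent of everyone outside $Q'$. Thus $x_{Q'}$ is closed, and minimality gives $Q'=Q$.

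In this case, then, $Q\subseteq H(i)$. Each item in (3) is either the data of a member of $H(i)$, or the strategy of some $j\in C\cap H(i)$ fixed at an earlier stage. By induction, such a strategy is algebraic over the data of $H(j)\subseteq H(i)$. Algebraicity is transitive, so the claim holds for $x_i$. ∎

### 5.3. The restarts stop

**Proof of Theorem 4**: Let $I$ be the set of players who restart infinitely often. By Lemma 2(b), it suffices to show that $I$ is empty. Suppose it is not. We first find a group in $I$ that restarts together and cannot be alarmed from outside. We then give hypotheses that this group would keep forever.

*The group.* Restrict the influence graph to $I$. Let $C$ be a strongly connected component that has no incoming edge from the rest of $I$. By Lemma 3(a) and (b), in a late epoch each loud sweep spreads the alarm along exactly the influence edges. Once $k\ge n$, the set of players who restart is closed under these edges. Hence the members of $C$ restart together, infinitely often.

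Every player outside $C$ who influences a member of $C$ lies outside $I$. So in late epochs, $C$ restarts only if one of its own members raises an alarm in line 8.

For $j\notin I$, let $x_j$ be the limit from Lemma 2(b). For $j\in I\setminus C$, choose $x_j$ arbitrarily. Complete $x$ by Lemma 4. No set $H(i)$ with $i\in C$ meets $I\setminus C$. Let $\eta$ be small enough for Lemma 3(c) to hold for all audible pairs.

*A formula for $x_i$.* Fix $i\in C$ and put $v=(v_h)_{h\in H(i)}$. Let $\alpha$ be a coordinate of $x_i$. Its minimal polynomial over $\mathbb Q(v)$ has simple roots. Clearing denominators gives a polynomial $f(X,V)$ with rational coefficients such that
$$f(\alpha,v)=0\qquad\text{and}\qquad\frac{\partial f}{\partial X}(\alpha,v)\neq0.$$
By the implicit function theorem, there is an interval around $\alpha$, with rational endpoints, on which $f(\cdot,v')$ is strictly monotone and changes sign for all $v'$ near $v$. The root in that interval is a Lipschitz function of $v'$.

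Take these roots for all coordinates, replace negative ones by zero, and normalize. This gives a strategy $\varphi_i(v')$ that is Lipschitz near $v$, with $\varphi_i(v)=x_i$. The map $\varphi_i$ is specified by finitely many rationals. On a rational input near $v$, bisection for $k$ steps yields a rational strategy within $O(2^{-k})$ of its value.

*Learning one's own payoffs.* With finitely many built-in constants, a program can find $u_i$ to within $O(\gamma_k)$ from the record of a late epoch $k$.

If payoffs are exact, the program contains disjoint rational open intervals isolating the distinct values of $u_i$. It also contains the list of which action profile belongs to which interval. Every profile occurs in the message phase, so the record gives every value to within $2^{-k}\le\gamma_k$.

If payoffs are noisy, the program uses (1) around the resting profile $y$. The quantity $\gamma^{|R|}\partial_Ru_i(b,y;a_R)$ is an alternating sum of the values $U(b)$ in the scripts where a subset of $R$ leans toward $a$ and everyone else rests. The program contains the indices of these scripts and substitutes its estimates. By Lemma 1, the error is
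$$O\Big(\gamma^{-(n-1)}\,k/\sqrt{2^k\gamma}\Big)=O\Big(\gamma\,k/\sqrt{2^k\gamma^{2n+1}}\Big)=O(\gamma).$$
In both cases, the result is clipped to $[0,1]$ and rounded to multiples of $2^{-k}$.

*The programs.* The program $P_i$ contains the constants above, the audibility graph at $x$, the sets $S_j$, and the numbers of actions. It does the following.

1. For each $j$ audible to $i$, it reads a bit of $j$'s message as 1 exactly when a script in $S_j$ was noticed in the corresponding sweep.
2. It keeps a table with one entry for each $h\in H(i)$, refreshed every epoch. The entry for $i$ is the estimate of $u_i$. For $h\ne i$, let $j$ be the predecessor of $i$ on a fixed shortest path from $h$. If $j\notin C$, then $j=h$, and the entry is the base at the start of $j$'s message. Otherwise the entry is copied from the table in $j$'s message.
3. It outputs its table as its bit string. This takes $O(k)$ bits, which fit in late messages.
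4. For the first $n$ epochs after a restart, its base is a fixed rational strategy within $\eta$ of $x_i$. Afterwards, its base is $\varphi_i$ of the latest table, computed to within $O(2^{-k})$.

All these operations are primitive recursive.

Suppose that the members of $C$ adopt these programs at a sufficiently late restart. Until their next restart, the following holds by induction on the epochs. Their bases are within $\eta$ of $x$, as are those of the players outside $I$. By Lemma 3(a) and (c), all messages are read correctly. After $n$ epochs the tables are complete, and each entry is a payoff estimate or a rounded base, delayed by a fixed number of epochs less than $n$.

By Lemma 2(b) and $\gamma_k=O(\gamma_{k+1})$, a complete table in epoch $k$ is within $O(\Gamma_k)$ of the true data, and consecutive complete tables differ by $O(\gamma_k)$. Since $\varphi_i$ is Lipschitz, from the $(n+1)$st epoch after the restart onward the bases $z_i^k$ satisfy
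$$\|z_i^k-x_i\|=O(\Gamma_k),\qquad\|z_i^{k+1}-z_i^k\|=O(\gamma_k).\tag{4}$$
In particular they remain within $\eta$ of $x$, which continues the induction. The constants in (4) do not depend on the time of the restart.

*No further alarm.* Let $c>n$ be an integer larger than the second constant in (4), and suppose that the hypotheses drawn are $(P_i,c)$ for $i\in C$. No member of $C$ raises an alarm at an age of at most $c$. At later ages, (4) shows that no base moves too far.

The tests at these ages all pass, by induction over the blocks of the test phase. Indeed, as long as none has failed, each $i\in C$ and everyone who influences her is resting, within $O(\Gamma_k)=o(1/k)$ of $x$. Since $x_i$ is a best response, Lemma 1 shows that her test statistic is $o(1/k)$.

So $C$ never restarts again. But by Lemma 2(a), $C$ draws these hypotheses at arbitrarily late restarts. This contradicts $C\subseteq I$. ∎

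The two requirements of the introduction are the extreme cases of the following statement.

**Corollary 1** *Suppose that $q$ players use WHISPER with a $(2q+1)$-valid schedule and the others eventually become stationary. Then the learners almost surely converge to a Nash equilibrium of the game induced by the stationary strategies.*

**Proof**: For $q=1$ this is Theorem 2. For $q\ge2$, the noisy case of the preceding proof uses the payoffs only through Lemma 1. In late epochs, the quantities $U(b)$ are those of the induced $q$-player game, so the proof applies to that game. ∎

## 6. No algorithm has a better exponent

Convergence to a mixed equilibrium can deprive a player of information, as Fiegel et al. (2025) observed for $2\times2$ games. We amplify this effect with a parity function. We also bound all the information that reaches one player, so the argument covers every signaling scheme.

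**Theorem 5** *For each $n\ge2$ there are $n$-player games $G_\theta$, $\theta\in(-1,1)$, with at most six actions per player and the following property. For any completely uncoupled algorithms, one per player, and for all but countably many $\theta$,*
$$\sum_t\operatorname{dist}\big(x^t,\mathrm{NE}(G_\theta)\big)^{2n-2}=\infty\quad\text{almost surely},$$
*where $\mathrm{NE}(G_\theta)$ is the set of Nash equilibria. In particular, for these $\theta$ and any $\beta>1/(2n-2)$, the distance is $O(t^{-\beta})$ with probability zero.*

**Proof**: We first construct the games, and then bound what player $n$ can learn. The payoffs below lie in $[-3,3]$ and are rescaled by $u\mapsto(u+3)/6$.

*The games.* Each player $j$ chooses a sign $s_j\in\{-1,1\}$. Write $\mu_j$ for its mean. Player $n$ chooses nothing else and receives
$$u_n=s_1s_2\cdots s_n.$$
We design the other payoffs so that every equilibrium satisfies
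$$\mu_1=\dots=\mu_{n-1}=0,\qquad\mu_n=\theta.\tag{5}$$

For $n=2$, take $u_1=s_1(\theta-s_2)$. If $\mu_2<\theta$, then $\mu_1=1$ and hence $\mu_2=1$, a contradiction. The case $\mu_2>\theta$ is symmetric. So $\mu_2=\theta$, and player 2 mixes, which forces $\mu_1=0$.

For $n\ge3$ we use gadgets in the style of Daskalakis et al. (2009). Place players $1,\dots,n-1$ on a cycle, and let $j^+$ and $j^-$ denote the successor and predecessor of $j$. Each of these players also chooses $w_j\in\{-1,0,1\}$, except that $w_{n-1}\in\{0,1\}$. Her payoff is
$$u_j=s_j\Big(|w_{j^-}|-\tfrac12\Big)+\Big(w_j\,\frac{\theta-s_n}2-|w_j|\,s_{j^+}\Big).$$
The first term involves her action only through $s_j$, and the second only through $w_j$. A best response therefore optimizes the two separately.

Consider an equilibrium and put $g=(\theta-\mu_n)/2\in(-1,1)$. Let $\tau_1=g$ and $\tau_j=|g|$ for $2\le j\le n-1$. The best nonzero $w_j$ earns $\tau_{j^+}-\mu_{j^+}$, while $w_j=0$ earns 0.

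- If $\mu_{j^+}<\tau_{j^+}$, then $w_j\ne0$ surely. This forces $\mu_{j^+}=1$, a contradiction.
- If $\mu_{j^+}>\tau_{j^+}$, then $w_j=0$ surely. This forces $\mu_{j^+}=-1$, a contradiction.

Hence $\mu_j=\tau_j$ for all $j<n$, and player $n$ expects $s_n\,g|g|^{n-2}$. If $g>0$, then $\mu_n=1$, which makes $g<0$. The case $g<0$ is symmetric. So $g=0$, which is (5).

*What player $n$ can learn.* Let $\omega$ be all of player $n$'s private randomness, including that used to sample her actions. Put
$$\chi_t=s_1^t\cdots s^t_{n-1},\qquad\pi_t=\mu_1^t\cdots\mu^t_{n-1}.$$
Her strategies are a function of $(\omega,\chi_1,\chi_2,\dots)$, and this function does not depend on $\theta$.

Let $\nu$ be the law of this sequence when the $\chi_t$ are fair signs, independent of each other and of $\omega$. The events $E_\theta=\{\mu_n^t\to\theta\}$ are disjoint. Hence $\nu(E_\theta)=0$ for all but countably many $\theta$. Fix such a $\theta$.

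If the sum in the theorem is finite, then by (5) the event $E_\theta$ occurs and $\sum_t\pi_t^2<\infty$. It therefore suffices to show, for every integer $K\geq1$, that $E_\theta\cap\{\sum_t\pi_t^2\le K\}$ has probability zero.

Modify the play as follows. From the first round in which the running sum of $\pi_t^2$ would exceed $K$, players $1,\dots,n-1$ play uniformly. The modified play has $\sum_t\pi_t^2\le K$ surely. Given $\omega$, the past and the current strategies, $\chi_t$ has mean $\pi_t$. The relative entropy of a sign of mean $\pi$ with respect to a fair sign is at most $\pi^2$. By the chain rule and Jensen's inequality, the relative entropy of $(\omega,\chi_1,\dots,\chi_T)$ with respect to its law under $\nu$ is at most
$$\sum_{t\le T}\mathbb E\Big[\mathbb E[\pi_t\mid\omega,\chi_1,\dots,\chi_{t-1}]^2\Big]\le\mathbb E\sum_{t\le T}\pi_t^2\le K.$$
Letting $T\to\infty$, the whole sequence has finite relative entropy with respect to $\nu$. Its law is thus absolutely continuous with respect to $\nu$, and $E_\theta$ has probability zero in the modified play. The original and modified plays coincide whenever the original has $\sum_t\pi_t^2\le K$, which finishes the proof. ∎

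The proof restricts only player $n$'s observations. The bound therefore holds even if she knows her own payoff function, and the others know $\theta$ and see all past actions.

## 7. Conclusions

The two guarantees of AWESOME require no knowledge of the game, no agreed equilibrium, no observation of the opponents, and no genericity. They are also compatible with vanishing regret.

Observing only one's own payoffs does have a price. AWESOME eventually plays an exact equilibrium in self-play, which Theorem 5 rules out in our model. The best almost sure rate over all $n$-player games is $t^{-1/(2n-2)}$, up to logarithmic factors, and WHISPER attains it.

## 8. Future research

Three questions remain open. First, WHISPER converges without knowing $n$, but it uses $n$ to attain the optimal exponent. Can one algorithm be optimal for all $n$ at once? Second, for noisy payoffs we have shown only that the best exponent lies between $1/(2n+1)$ and $1/(2n-2)$. Third, we give no bound on the time of the last restart. It would be valuable to determine the best finite-time guarantee that holds uniformly over games of a given size.
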